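\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\circuit}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\PPdiam}{\tilde{\PP}_N^{\mathrm{diam}}}

\begin{document}

\title{A short proof of late freezing in 2D frozen percolation\\
with modified boundary rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In diameter-frozen percolation on the triangular lattice, a cluster freezes
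once its diameter reaches $N$. Van den Berg and Nolin proved that if the
neighbors of frozen clusters remain free to become occupied, then with
probability bounded away from $0$ the origin freezes, and does so at a time
very close to $1$. We give a short proof of their theorem, with the same time
window. It uses six circuits and three special sites, which are produced by a
sum over disjoint events and one application of the Harris inequality.
\end{abstract}

\section{Introduction}

\subsection{Frozen percolation}

A system displays self-organized criticality when its own dynamics bring it to
a critical state. One example is frozen percolation, introduced by Aldous
\cite{Al} on the binary tree, in which clusters stop growing when they become
large. A planar version, with size measured by the diameter, was introduced by
van den Berg, de Lima and Nolin \cite{BLN}, and Kiss \cite{Ki} showed that its
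frozen clusters are near-critical. Van den Berg and Nolin \cite{BN} then found
that this depends on how the sites next to a frozen cluster are treated. The
purpose of this note is to simplify the proof of their result.

Let $\TT$ be the triangular lattice, with sites $\ZZ + e^{i\pi/3}\ZZ \subset
\RR^2$ and edges of Euclidean length $1$. Distances and diameters refer to the
$L^\infty$ norm. The sites carry independent times $\tau_v$, uniform on
$[0,1]$. A site is \emph{$p$-black} if $\tau_v \le p$ and \emph{$p$-white}
otherwise. The $p$-black sites form an independent percolation, whose critical
parameter is $p_c = \frac12$.

The \emph{modified diameter-frozen percolation} process of \cite{BN}, with
parameter $N$, has three states: white, black and frozen. Each site $v$ is
white until time $\tau_v$. At that time, form the union of $\{v\}$ with the
black clusters that contain a neighbor of $v$ (frozen sites do not count as
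black). If this set has diameter at least $N$, all its sites freeze and remain
frozen forever. If not, $v$ turns black. This is a finite-range interacting
particle system, so it is well defined, and its law $\PPdiam$ is translation
invariant.

\subsection{Effect of boundary rules}

In the original process of \cite{BLN,Ki}, the neighbors of a frozen cluster
stay white, and the probability that $0$ freezes tends to $0$ as $N \to \infty$
\cite{Ki}. The modified process behaves differently.

\begin{theorem}[van den Berg and Nolin \cite{BN}] \label{thm:main}
We have $\displaystyle \liminf_{N \to \infty} \PPdiam(0 \text{ freezes}) > 0$.
\end{theorem}

\begin{remark}
We prove the sharper version, Theorem 3.1 of \cite{BN}, which places the
freezing time within $N^{-3/4+o(1)}$ of $1$. It is restated as
Theorem~\ref{thm:precise} below.
\end{remark}

The scenario we use is the one discovered in \cite{BN}, which builds on the
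chambers of \cite{BLN}. Near time $p_c$, frozen walls enclose two chambers,
each too small for anything to freeze in it. Near time $1$, a passage opens
between them and their contents freeze. In \cite{BN}, the passages come from a
second-moment estimate on the number of pivotal sites. The walls are made to
freeze by attaching long paths to them, which requires a wide near-critical
window and a conditioning on extremal circuits. A supercritical net and two
further four-arm events then ensure that the last freezing reaches the origin.

We avoid these steps by requiring the paths that are white near $p_c$ to have
\emph{turned black shortly before time $1$}. This has two consequences. A box
contains at most one passage site, so a first moment suffices. Also, these
paths themselves form the long black set that freezes at the end, so the shape
of the chambers needs no control. Finally, we freeze the walls with one more
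passage site, which opens just after $p_c$. The two freezings then happen in
the same way: a single site joins two black sets, each protected until then by
a circuit.

\subsection{Organization of the paper}

Section~\ref{sec:perc} lists the classical facts about independent percolation
that we need, all of which also underlie the proof in \cite{BN}.
Section~\ref{sec:frozen} contains the proof.

\section{Preliminary: independent percolation} \label{sec:perc}

\subsection{Setting and notations}

Rectangles are closed and have sides parallel to the axes. A \emph{crossing} of
a non-square rectangle is a simple curve that runs along edges of $\TT$, stays
in the rectangle, and joins its two short sides. The \emph{sites} of such a
curve are the endpoints of the edges that it uses, wholly or in part. A
\emph{circuit} is a simple cycle of $\TT$. We use the usual consequences of
planarity.
\begin{itemize}
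\item A left-right curve and a top-bottom curve in the same rectangle
intersect. If both run along edges of $\TT$, they share a site.
\item Crossings of the four overlapping rectangles that make up a rectangular
annulus contain, in their union, a circuit surrounding the hole.
\item A connected set of sites that avoids a circuit lies entirely inside it or
entirely outside it.
\end{itemize}

Let $\theta(p)$ be the probability that $0$ lies in an infinite $p$-black
cluster. By the Peierls argument, $\theta(p) \to 1$ as $p \to 1$. The Harris
inequality says that increasing events of independent Bernoulli variables are
positively correlated. See \cite{Gr} for both facts.

\subsection{Critical and near-critical percolation}

Let $\pi_4(n)$ be the probability, at $p_c$, that four disjoint paths of
alternating colors join neighbors of $0$ to the boundary of $[-n,n]^2$. It is
nonincreasing in $n$. For $p > p_c$, the characteristic length $L(p)$ is the
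least $n$ for which a $p$-white path joins the top and bottom of $[0,2n] \times
[0,n]$ with probability at most $0.01$. Below, $n_0$ is an absolute constant.

\begin{itemize}
\item[(i)] \emph{Width of the near-critical window.} We have $N^2 \pi_4(N) \to
\infty$, and there is $\kappa > 0$ such that for all large $N$,
\begin{equation} \label{eq:window}
L(p) \ge N \quad \text{whenever} \quad
p_c < p \le p_c + \frac{\kappa}{N^2 \pi_4(N)}.
\end{equation}
This is a standard form of Kesten's scaling relation; see \cite[(4.5)]{Ke} or
\cite[Proposition 34]{No}.

\item[(ii)] \emph{Russo-Seymour-Welsh (RSW) bounds} (see \cite{Ke,No}). For
each $k$ there is $c(k) > 0$ with the following property. Let $p > p_c$, and
take a rectangle with aspect ratio at most $k$ and short side of length in
$[n_0, L(p)]$. It has a $p_c$-black crossing with probability at least $c(k)$,
and it has a $p$-white crossing with probability at least $c(k)$.

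\item[(iii)] \emph{Four separated arms.} Let $\mathcal{A}^p(n)$ be the event
that there are four paths, starting at neighbors of $0$ and not using $0$, as
follows. Two are $p_c$-black, stay in $[-3n,3n] \times [-n,n]$, and reach its
left and right sides respectively. Two are $p$-white, stay in $[-n,n] \times
[-3n,3n]$, and reach its top and bottom sides respectively. There is $c_0 > 0$
such that
\begin{equation} \label{eq:arms}
\PP\big(\mathcal{A}^p(n)\big) \ge c_0 \, \pi_4(n)
\quad \text{for all } p > p_c \text{ and } n_0 \le n \le L(p).
\end{equation}
This is Kesten's separation and stability of arms \cite{Ke} (see also
\cite[Theorems 11 and 27]{No}), with different parameters for the two colors.
For that version see \cite[Lemmas 6.2 and 6.3]{DSV}, where it is written for
$\ZZ^2$. On $\TT$, it is quoted as classical in \cite[Section 2.3]{BN}.
\end{itemize}

\section{Diameter-frozen percolation} \label{sec:frozen}

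\subsection{Protection by circuits}

The following observation is our only way of ruling out unwanted freezing.

\begin{lemma} \label{lem:protect}
Let $\circuit$ be a circuit of diameter less than $N$, and let $t \in [0,1]$.
Suppose that every site $v$ of $\circuit$ either has $\tau_v > t$ or froze
strictly before $t$. Then no site inside $\circuit$ freezes at time $t$.
\end{lemma}

\begin{proof}
A set that freezes at time $t$ is connected, and consists of sites with $\tau_v
\le t$ that did not freeze earlier. It therefore avoids $\circuit$. Its
diameter is at least $N$, so it lies outside $\circuit$.
\end{proof}

\subsection{Freezing near time 1}

Theorem~\ref{thm:main} is contained in the next statement.

\begin{theorem} \label{thm:precise}
There is $c > 0$ such that for every $\ve > 0$,
\[
\liminf_{N \to \infty} \PPdiam \bigg( 0 \text{ freezes at a time in }
\Big( 1 - \frac{\ve}{N^2 \pi_4(N)}, \, 1 \Big) \bigg) \ge c \min(\ve,1)^3 .
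\]
\end{theorem}

The event increases with $\ve$, so we may assume that $\ve \le 2\kappa/3$.
Throughout, $N$ is large and $c_1, c_2, \ldots$ are positive absolute
constants. Put
\[
\delta = \frac{\ve}{2 N^2 \pi_4(N)},
\]
which tends to $0$, and cut the time interval into five parts:
\[
\underbrace{[0,\tfrac12]}_{\text{early}}, \qquad
\underbrace{(\tfrac12,\tfrac12+\delta]}_{J_1}, \qquad
\underbrace{(\tfrac12+\delta,1-2\delta]}_{\text{middle}}, \qquad
\underbrace{(1-2\delta,1-\delta]}_{J_2}, \qquad
\underbrace{(1-\delta,1]}_{J_3}.
\]
A site $v$ is \emph{early} or \emph{middle} if $\tau_v$ lies in the part of
that name. These two parts have lengths $\frac12$ and $\frac12 - 3\delta$.
Hence the early and middle sites have the same joint law as the $p_c$-black and
$p$-white sites, for $p = p_c + 3\delta$. By \eqref{eq:window}, $L(p) \ge N$.
So RSW and \eqref{eq:arms} apply to early and middle paths at scales up to $N$.

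From now on, \emph{lengths are measured in units of $N/90$}. The freezing
threshold is then $90$, and the edges have length $h = 90/N$, which tends to
$0$.

\subsubsection{Passage sites}

Let $H = [-4,4] \times [-2,2]$ and $V = [-2,2] \times [-4,4]$. We use the
following variant of the passage sites of \cite{BN}.

\begin{definition} \label{def:passage}
Let $z \in \RR^2$. A site $v \in z + [-\frac14,\frac14]^2$ that is neither
early nor middle is a \emph{passage site at $z$} if
\begin{itemize}
\item[(i)] $z + H$ has a crossing whose sites other than $v$ are all early, and
\item[(ii)] $z + V$ has a crossing whose sites other than $v$ are all middle.
\end{itemize}
\end{definition}

\begin{lemma} \label{lem:passage}
There is at most one passage site at $z$, and both of its crossings go through
it. For each $i \in \{1,2,3\}$, with probability at least $c_1 \ve$ there is a
passage site $v$ at $z$ with $\tau_v \in J_i$.
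\end{lemma}

\begin{proof}
Let $v$ and $w$ be passage sites at $z$, possibly equal. The crossing (i) for
$v$ and the crossing (ii) for $w$ share a site. This site is early or equal to
$v$, and it is also middle or equal to $w$. The only possibility is that it
equals both $v$ and $w$. This proves the first assertion.

Now fix a site $v \in z + [-\frac14,\frac14]^2$, and apply \eqref{eq:arms}
around $v$ with $n = N/60$, which is $\frac32$ in our units. With probability
at least $c_0 \pi_4(N/60) \ge c_0 \pi_4(N)$, there are two early arms from $v$
to the short sides of $v + [-\frac92,\frac92] \times [-\frac32,\frac32]$, and
two middle arms to the short sides of $v + [-\frac32,\frac32] \times
[-\frac92,\frac92]$, each staying in its rectangle. This event implies (i) and
(ii), and it is independent of $\tau_v$. There are at least $c_2 N^2$ choices
of $v$. By uniqueness, the probability that we want equals
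\[
\sum_v \PP(v \text{ is a passage site at } z, \ \tau_v \in J_i)
\ge c_2 N^2 \cdot \delta \cdot c_0 \pi_4(N) = \frac{c_0 c_2}{2} \, \ve .
\qedhere
\]
\end{proof}

Estimates of this kind are familiar from the study of outlets in invasion
percolation; see \cite[Section 6]{DSV} and \cite[Section 3]{DS}. There, the
time of the special edge lies between the times on its two pairs of arms. Here
we use the fact that only the lengths of the time intervals matter, and not
their order.

\subsubsection{Proof of Theorem \ref{thm:precise}}

\paragraph{Step 1: the event.}
Consider the rectangles
\[
R = [0,70] \times [-40,40], \qquad Q = [-10,60] \times [0,30], \qquad
S = [0,50] \times [10,20],
\]
and their images $-R$, $-Q$, $-S$ under $z \mapsto -z$. The \emph{early
drawing} is the union of the boundaries of $\pm Q$. The \emph{middle drawing}
is the union of the boundaries of $\pm R$ and $\pm S$. The two drawings meet
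only at
\[
z_1 = (0,30), \qquad z_2 = (0,0), \qquad z_3 = (0,-30);
\]
see Figure~\ref{fig:drawing}.

\begin{figure}[t]
\begin{center}
\begin{tikzpicture}[scale=0.08]
\draw[very thick] (-10,0) rectangle (60,30);
\draw[very thick] (-60,-30) rectangle (10,0);
\draw[thick,dashed] (-70,-40) rectangle (70,40);
\draw[thick,dashed] (0,-40) -- (0,40);
\draw[thick,dashed] (0,10) -- (50,10) -- (50,20) -- (0,20);
\draw[thick,dashed] (0,-10) -- (-50,-10) -- (-50,-20) -- (0,-20);
\foreach \y in {30,0,-30} {\draw[thick,fill=white] (0,\y) circle (1.4);}
\node at (4.5,33.5) {$z_1$};
\node at (4.5,3.5) {$z_2$};
\node at (4.5,-34) {$z_3$};
\fill (25,15) circle (0.7);
\node at (28.5,15) {$o$};
\node at (53.5,15) {$S$};
\node at (-55,-15) {$-S$};
\node at (64,26) {$Q$};
\node at (-65,-26) {$-Q$};
\node at (64,-35) {$R$};
\node at (-63,35) {$-R$};
\end{tikzpicture}
\caption{\label{fig:drawing} The early drawing (solid) and the middle drawing
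(dashed). The passage site at $z_1$ opens just after $p_c$ and freezes the
solid paths. The one at $z_2$ opens just before time $1$ and freezes the two
small dashed loops, together with $o$. The one at $z_3$ is still white at that
time.}
\end{center}
\end{figure}

A \emph{tube} is the closed $2$-neighborhood of a maximal straight segment of
one of the drawings. Removing the three squares $z_i + (-3,3)^2$ from a tube
leaves one or more rectangles of width $4$, which we call \emph{corridors}. The
corridors overlap the rectangles $z_i + H$ and $z_i + V$ in twelve $1 \times 4$
rectangles, which we call \emph{joints}; one of them is $[3,4] \times [-2,2]$.
Each tube, corridor and joint has the type, early or middle, of the drawing
that it comes from. Let $\calE$ be the event that
\begin{itemize}
\item for $i = 1,2,3$, there is a passage site $v_i$ at $z_i$ with $t_i :=
\tau_{v_i} \in J_i$, and
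\item every corridor and every joint has a crossing by sites of its own type.
\end{itemize}

\noindent\textbf{Claim.} $\PP(\calE) \ge c_3 \ve^3$.

\begin{proof}[Proof of the Claim]
Let $A_e$ and $A_m$ be the sets of sites within distance $h$ of an early
corridor and of a middle corridor, respectively. The early corridors are at
distance at least $1$ from the middle corridors and from each $z_i + V$. The
middle corridors are at distance at least $1$ from each $z_i + H$. Hence $A_e$
and $A_m$ are disjoint, and contain no candidate for a passage site. Moreover,
a crossing of $z_i + V$ has no site in $A_e$, and a crossing of $z_i + H$ has
no site in $A_m$.

Condition on the times outside $A_e \cup A_m$. Each requirement in $\calE$ is
then an increasing event of the independent variables
$\mathbf{1}\{v \text{ is early}\}$, $v \in A_e$, and
$\mathbf{1}\{v \text{ is middle}\}$, $v \in A_m$. The crossing events for
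corridors and joints are unaffected by the conditioning. There is a fixed
number of them, so by RSW the product of their probabilities is at least $c_4$.
Applying the Harris inequality and averaging over the conditioning, we get
\[
\PP(\calE) \ge c_4 \, \PP(\text{for each } i,
\text{ there is a passage site at } z_i \text{ with time in } J_i)
\ge c_4 (c_1 \ve)^3 .
\]
The last inequality holds by Lemma~\ref{lem:passage}, since the three events
depend on disjoint sets of sites.
\end{proof}

\paragraph{Step 2: the circuits.}
Assume that $\calE$ occurs. Choose the crossings that it provides, including
the two through each $v_i$. The site $v_i$ cuts its two crossings into four
\emph{arms}, from which we exclude $v_i$ itself. The left and right arms are
early, and the upper and lower arms are middle. Each arm traverses a joint in
the short direction, so it meets the crossing of that joint, which in turn
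meets the crossing of the corridor containing the joint. Likewise, wherever two
segments of the same drawing meet, the crossings of the two corresponding
corridors meet. We thus obtain the following sets of sites.

\begin{itemize}
\item[(a)] Let $W^+$ consist of the three right arms and the crossings of the
early corridors and joints in the right half-plane. Define $W^-$ in the same
way on the left. Each of $W^\pm$ is connected, consists of early sites, and
contains a neighbor of $v_1$.

\item[(b)] Let $M^+$ consist of the upper arm of $v_2$ and the crossings of the
middle corridors and joints contained in $Q$. Define $M^-$ in the same way,
with the lower arm and $-Q$. Each of $M^\pm$ is connected, consists of middle
sites, and contains a neighbor of $v_2$.

\item[(c)] The chosen curves join up to give a crossing of each tube, whose
sites are of the tube's type or among the $v_i$. So for each $X \in \{\pm R,
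\pm Q, \pm S\}$, the four tubes along the sides of $X$ give a circuit
$\circuit(X)$. It stays within distance $2$ of $\partial X$, and surrounds all
points of $X$ at distance more than $2$ from $\partial X$. Its diameter is at
most $84 < 90$. By construction,
\[
\circuit(\pm R) \subseteq \{\text{middle sites}\} \cup \{v_1,v_2,v_3\},
\qquad
\circuit(\pm Q) \subseteq W^+ \cup W^- \cup \{v_1,v_2,v_3\}.
\]
Also $\circuit(\pm S) \subseteq M^\pm$, because the only chosen curves within
distance $2$ of $\pm S$ are the four corridor crossings used in (b).
\end{itemize}

The set $W^+$ avoids $\circuit(R)$, which has no early site. It also contains
the crossing along the right side of $Q$, which $\circuit(R)$ surrounds. Being
connected, $W^+$ lies inside $\circuit(R)$. In the same way, $M^+$ avoids
$\circuit(Q)$, which has no middle site, and contains $\circuit(S)$, which
$\circuit(Q)$ surrounds. The same holds with all signs reversed, so
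\begin{equation} \label{eq:inside}
W^\pm \text{ lies inside } \circuit(\pm R), \qquad
M^\pm \text{ lies inside } \circuit(\pm Q).
\end{equation}
Finally, both $W^+$ and $M^+$ contain a site with abscissa at least $48$, and
both $W^-$ and $M^-$ contain a site with abscissa at most $-48$. Hence
\begin{equation} \label{eq:long}
W^+ \cup W^- \text{ and } M^+ \cup M^- \text{ both have diameter larger than }
90.
\end{equation}

\paragraph{Step 3: the two freezings.}
We now run the frozen percolation process on $\calE$. Recall that
\[
\text{early times} < t_1 < \text{middle times} \le 1 - 2\delta < t_2 < t_3 .
\]
Before time $t_1$, the circuits $\circuit(\pm R)$ are white. By
Lemma~\ref{lem:protect} and \eqref{eq:inside}, no site of $W^\pm$ freezes
before $t_1$, so both sets are black just before $t_1$. By (a) and
\eqref{eq:long}, all of $W^+ \cup \{v_1\} \cup W^-$ freezes at time $t_1$.

Let $o$ be a fixed site nearest to $(25,15)$. It lies inside $\circuit(S)$.
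Suppose that $o$ belongs to an infinite $(1-2\delta)$-black cluster, and let
$\gamma$ be a $(1-2\delta)$-black path from $o$, stopped when it first hits
$\circuit(S)$. We check that no site of $\gamma \cup M^+ \cup M^-$ freezes at a
time $t < t_2$.
\begin{itemize}
\item If $t \le t_1$, the sets $M^\pm$ are still white. In particular
$\circuit(S)$ is white, and it protects the rest of $\gamma$ by
Lemma~\ref{lem:protect}.
\item If $t_1 < t < t_2$, each site of $\circuit(\pm Q)$ either froze at time
$t_1$ or is one of $v_2, v_3$, which are still white. By \eqref{eq:inside},
$\circuit(Q)$ surrounds $\gamma \cup M^+$ and $\circuit(-Q)$ surrounds $M^-$.
So Lemma~\ref{lem:protect} applies again.
\end{itemize}
Thus the connected sets $\gamma \cup M^+$ and $M^-$ are black just before
$t_2$. By (b) and \eqref{eq:long}, they freeze at time $t_2$. In particular,
$o$ freezes at a time in $J_2$.

By translation invariance and the Claim,
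\[
\PPdiam(0 \text{ freezes at a time in } J_2)
\ge c_3 \ve^3 - \big(1 - \theta(1-2\delta)\big).
\]
The subtracted term tends to $0$ as $N \to \infty$, and $J_2 \subseteq \big(1 -
\ve/(N^2\pi_4(N)), 1\big)$. This proves Theorem~\ref{thm:precise}, and with it
Theorem~\ref{thm:main}. \qed

\subsection{Remarks}

The two complements in Remark 1.2 of \cite{BN} follow as well. We return to
lattice units and fix $\eta \in (0,\frac38)$. Since $N^2 \pi_4(N) =
N^{3/4+o(1)}$ by \cite{SW}, Theorem~\ref{thm:precise} shows that $0$ freezes
during $(1 - N^{-3/4+\eta}, 1)$ with probability bounded away from $0$.

Next, by a union bound, with probability tending to $1$ all sites within
distance $N^{3/8-\eta}$ of $o$ are $(1-2\delta)$-black. They then lie in the
same $(1-2\delta)$-black cluster as $o$, and inside $\circuit(S)$, so Step 3
applies to each of them. Hence, with probability bounded away from $0$, all
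sites within distance $N^{3/8-\eta}$ of the origin freeze together.

\begin{thebibliography}{99}

\bibitem{Al} D.~J. Aldous.
The percolation process on a tree where infinite clusters are frozen.
\emph{Math. Proc. Cambridge Philos. Soc.} 128 (2000), 465--477.

\bibitem{BLN} J.~van den Berg, B.~N.~B. de Lima and P.~Nolin.
A percolation process on the square lattice where large finite clusters are
frozen. \emph{Random Structures Algorithms} 40 (2012), 220--226.

\bibitem{BN} J.~van den Berg and P.~Nolin.
Boundary rules and breaking of self-organized criticality in 2D frozen
percolation. \emph{Electron. Commun. Probab.} 22 (2017), no.~65, 1--15.
Numbering as in the December 2016 preprint, arXiv:1612.07744.

\bibitem{DS} M.~Damron and A.~Sapozhnikov.
Outlets of 2D invasion percolation and multiple-armed incipient infinite
clusters. \emph{Probab. Theory Related Fields} 150 (2011), 257--294.

\bibitem{DSV} M.~Damron, A.~Sapozhnikov and B.~V\'agv\"olgyi.
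Relations between invasion percolation and critical percolation in two
dimensions. \emph{Ann. Probab.} 37 (2009), 2297--2331.

\bibitem{Gr} G.~Grimmett.
\emph{Percolation}, second edition. Springer, 1999.

\bibitem{Ke} H.~Kesten.
Scaling relations for 2D-percolation.
\emph{Comm. Math. Phys.} 109 (1987), 109--156.

\bibitem{Ki} D.~Kiss.
Frozen percolation in two dimensions.
\emph{Probab. Theory Related Fields} 163 (2015), 713--768.

\bibitem{No} P.~Nolin.
Near-critical percolation in two dimensions.
\emph{Electron. J. Probab.} 13 (2008), no.~55, 1562--1623.

\bibitem{SW} S.~Smirnov and W.~Werner.
Critical exponents for two-dimensional percolation.
\emph{Math. Res. Lett.} 8 (2001), 729--744.

\end{thebibliography}

\end{document}
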